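\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short elementary proof of the transversal theorem\\ for oriented Hamilton paths and cycles in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborti, Kim, Lee and Seo proved that, for large $n$, any $n$ tournaments on a common set of $n$ vertices contain a rainbow copy of every non-directed orientation of the Hamilton cycle, and any $n-1$ of them contain a rainbow copy of every orientation of the Hamilton path. We give a short proof from first principles. Colour absorption is replaced by exchanging two consecutive vertices. The proof assumes no earlier theorem on oriented paths or on transversals, so it also reproves Thomason's theorem for a single large tournament.
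\end{abstract}

\section{Introduction}

Consider a family of tournaments $T_\alpha$ on a common vertex set $V$, and call the indices $\alpha$ \emph{colours}. An oriented graph with vertices in $V$ is \emph{rainbow} if its arcs can be given distinct colours so that each arc belongs to the tournament of its colour. It is a \emph{transversal} if all colours are used. We prove the following theorem in full.

\begin{theorem}[{Chakraborti, Kim, Lee and Seo \cite[Theorems 1.6 and 1.7]{CKLS2}}]\label{thm:main}
Let $|V|=n$, where $n$ is sufficiently large.
\begin{enumerate}
\item[(a)] Any $n-1$ tournaments on $V$ contain a rainbow copy of every orientation of the $n$-vertex path.
\item[(b)] Any $n$ tournaments on $V$ contain a rainbow copy of every orientation of the $n$-vertex cycle, except possibly the directed one.
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
When all the tournaments are equal, this is Thomason's theorem \cite{Tho}, which settled two conjectures of Rosenfeld for large $n$. Smaller tournaments were treated by Havet and Thomass\'e \cite{HT2} for paths, and by Havet \cite{Hav} and El Zein \cite{EZ} for cycles. Part (a) for the directed path was proved in \cite{CKLS1}.

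The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{CKLS2}. It relies on the colour absorption lemma of Montgomery, M\"uyesser and Pehova \cite{MMP}, the rainbow Hamilton path lemma of \cite{CKLS1}, a lemma of Thomason \cite{Tho}, and a tree embedding theorem \cite{HT1}. On top of these it develops robust $\mathbf H$-partitions, two vertex absorption lemmas, and a decomposition of paths into directed and oscillating parts. Its authors ask for a shorter or conceptually different proof using Thomason's theorem as a black box.

\paragraph{What is new.}
Our contribution is a proof that needs none of the results just listed, no probabilistic argument, and not even Thomason's theorem. It consists of two short lemmas and two cases, and rests on three simplifications.
\begin{itemize}
\item If two consecutive vertices can be exchanged, the arc between them can take \emph{any} colour. With enough such \emph{switches}, it does not matter which colours are left over. Paths and cycles then follow from a single statement, Theorem~\ref{thm:flex}.
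\item A direct induction embeds every oriented path with many choices for both ends, given one spare colour and boundedly many spare vertices (Lemma~\ref{lem:broom}).
\item The cycle is completed either by a choice between two options at each end of a long directed subpath, or by one topological ordering.
\end{itemize}
We make no attempt to optimise the lower bound on $n$.

\paragraph{Borrowed ideas.}
Majority tournaments, splitting at pivots, and inserting a vertex using a spare colour appear in \cite{CKLS1}. Brooms and the distinction between long and short blocks come from \cite{CKLS2}. Taking up leftover vertices with a transitive subtournament goes back to \cite{Tho}. Lemma~\ref{lem:switch} uses median orders \cite{HT1} and the rotation of cyclic triangles as in \cite{DDF}. Everything we need is proved below.

\section{Switches}

Let $H$ be an oriented path or cycle. A \emph{turn} of $H$ is a vertex of degree two that is a source or a sink. A \emph{block} is a maximal directed subpath. A \emph{copy} of $H$ is a placement of its vertices on distinct vertices of $V$. An arc of the copy may be given the colour $\alpha$ only if it belongs to $T_\alpha$.

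In a partly coloured copy, a \emph{switch} is a subpath $w\,a\,b\,w'$, of any orientation, such that
\begin{itemize}
\item its middle arc is uncoloured, and
\item its two outer arcs are coloured, and their colours remain valid if $a$ and $b$ exchange places.
\end{itemize}
Every tournament contains either $a\to b$ or $b\to a$. So the middle arc can be given any colour, after exchanging $a$ and $b$ if necessary. This affects no arc outside the switch.

A partly coloured copy is \emph{flexible} if its coloured arcs have distinct colours and its uncoloured arcs are the middle arcs of vertex-disjoint switches.

\begin{theorem}\label{thm:flex}
For sufficiently large $n$, any $n-1$ tournaments on a set $V$ of $n$ vertices contain a flexible copy of every non-directed oriented cycle $C$ on $n$ vertices.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:flex}]
For (b), take a flexible copy of the cycle in $n-1$ of the tournaments. For (a), add an arc that closes the path into a non-directed cycle, take a flexible copy of this cycle, and delete the added arc. In both cases the uncoloured arcs are exactly as many as the unused colours. Match them arbitrarily, and use the switches to realise these colours.
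\end{proof}

We use four standard facts, in which $d$ is a positive integer.
\begin{enumerate}
\item[(F1)] In a tournament, at most $2d-1$ vertices have out-degree less than $d$, and likewise for in-degree. Indeed, any $2d$ vertices span a tournament with average out-degree $d-\frac12$.
\item[(F2)] A tournament on $2^d$ vertices has a transitive subtournament on $d$ vertices. (Take a vertex of largest out-degree and continue in its out-neighbourhood.)
\item[(F3)] Given a set of $d$ vertices and at least $d\,2^{d^2}$ colours, some $d$ of the colours induce the same tournament on that set, by the pigeonhole principle.
\item[(F4)] A \emph{majority tournament} of a set $\Gamma$ of colours orients each pair in a direction that it has in at least half of these colours. Any set of at most $|\Gamma|/2$ of its arcs can greedily be given distinct colours from $\Gamma$.
\end{enumerate}

\begin{lemma}\label{lem:switch}
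Every tournament on $d$ vertices has a directed Hamilton path containing $\lfloor d/6\rfloor$ vertex-disjoint subpaths $w\to a\to b\to w'$ for which also $w\to b$ and $a\to w'$.
\end{lemma}

\begin{proof}
Take a \emph{median order}, that is, an ordering of the vertices with as many forward arcs as possible. For every $j$, each vertex dominates at least half of the next $j$ vertices, since otherwise moving it past them would improve the order. In particular, every median order is a directed Hamilton path.

Consider six consecutive vertices $u_1,\dots,u_6$. If $u_3\to u_5$ and $u_4\to u_6$, then $u_3u_4u_5u_6$ is a subpath of the required kind. Otherwise the six include five consecutive vertices $w,a,x,y,z$ such that $xyz$ is a cyclic triangle. Rotating $x,y,z$ cyclically gives another median order, so $a$ dominates all three. Also $w$ dominates at least two of $a,x,y,z$, so after a rotation we have $w\to x$. Now $w\,a\,x\,y$ is as required. Do this in $\lfloor d/6\rfloor$ disjoint groups of six.
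\end{proof}

\section{Almost spanning paths}

Let $P=v_1\dots v_\ell$ be an oriented path with $\ell\ge2$. A \emph{$k$-broom} of $P$ consists of a placement of the \emph{interior} $v_2,\dots,v_{\ell-1}$, two disjoint \emph{tip sets} $X,Y$ of $k$ further vertices each, and distinct colours for the arcs of $P$, such that placing $v_1$ anywhere in $X$ and $v_\ell$ anywhere in $Y$ gives a validly coloured copy of $P$.

\begin{lemma}\label{lem:broom}
Let $k,\ell\ge2$ and $c_k=8^k+2k$. Any $\ell$ tournaments on a common set of at least $\ell+c_k$ vertices contain a $k$-broom of every oriented path $P=v_1\dots v_\ell$.
\end{lemma}

\begin{proof}
Call $P$ \emph{straight} if no $v_i$ with $3\le i\le\ell-2$ is a turn.

\medskip\noindent\emph{Straight paths.}
We show by induction on $\ell$ that $\ell+8^k$ vertices suffice for these.

Let $\ell\le3$. By (F2), the first colour has a transitive subtournament on $3k$ vertices. Split it into a $k$-set $X$ and a $2k$-set $Z$ so that all arcs between $X$ and $Z$ are directed like the arc between $v_1$ and $v_2$. If $\ell=2$, take $Y\subseteq Z$. If $\ell=3$, then (F1) gives a vertex of $Z$ with $k$ neighbours in $Z$ in the required direction in the second colour. Use it as $v_2$, and these neighbours as $Y$.

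Let $\ell\ge4$. Reading $P$ backwards if necessary, assume $v_2\to\dots\to v_{\ell-1}$. Contract one of these arcs, and take a broom of the shorter path, with interior $u_1\to\dots\to u_j$. Two colours $\alpha,\beta$ are unused, and at least $8^k-2k\ge8k$ vertices lie outside the broom. We must lengthen the interior by one vertex.

Suppose that some outside vertex $x$ satisfies $u_1\to x\to u_j$ in both $\alpha$ and $\beta$. Let $i$ be least such that $x\to u_i$ in at least one of these colours. Then $i>1$, and $u_{i-1}\to x$ in both. So we can insert $x$ between $u_{i-1}$ and $u_i$, using each of $\alpha,\beta$ once.

Otherwise each outside vertex dominates $u_1$ in $\alpha$ or $\beta$, or is dominated by $u_j$ in $\alpha$ or $\beta$. One of these four symmetric alternatives holds throughout a set $Z$ of $2k$ vertices; say they all dominate $u_1$ in $\alpha$. By (F1), some $u_0\in Z$ has $k$ neighbours in $Z$ in the direction and colour of the broom's first arc. Add $u_0\to u_1$ in colour $\alpha$, and replace the first tip set by these $k$ neighbours.

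\medskip\noindent\emph{General paths.}
We again use induction on $\ell$. If $P$ is not straight, let $v_i$ be its last turn with $3\le i\le\ell-2$. Take a broom of $v_1\dots v_{i-1}$, with tip sets $X,Y'$. It uses $i-3+2k$ vertices and $i-2$ colours. The path $v_{i+1}\dots v_\ell$ is straight, so the remaining vertices and colours contain a broom of it, with tip sets $X',Y$. The two brooms use $\ell-3$ colours, so there are two unused colours $\alpha,\beta$.

Suppose that $v_i$ is a sink; for a source, reverse the arrows below. Choose arcs $y\to y'$ inside $Y'$ and $x\to x'$ inside $X'$, both in colour $\alpha$. According to the direction of the pair $x'y'$ in colour $\beta$, one of
\[
y'\xrightarrow{\ \beta\ }x'\xleftarrow{\ \alpha\ }x,
\qquad\qquad
y\xrightarrow{\ \alpha\ }y'\xleftarrow{\ \beta\ }x'
\]
is valid. Both start in $Y'$ and end in $X'$. Using the valid one for $v_{i-1}v_iv_{i+1}$ gives a broom of $P$ with tip sets $X,Y$.
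\end{proof}

\section{Proof of Theorem~\ref{thm:flex}}

Fix an absolute constant $L$ large enough for the inequalities in Case~1, and let $n$ be large in terms of $L$.

\subsection*{Case 1: some block of $C$ has $m\ge L$ arcs}

Let this block run from $s$ to $t$. Let $P$ be the path left after deleting its vertices from $C$, so $P$ has $\ell=n-m-1$ vertices. If $\ell\ge1$, the ends $p,q$ of $P$ satisfy $p\to t$ and $s\to q$, where $p=q$ if $\ell=1$. If $\ell=0$, the only arc outside the block is $s\to t$.

If $\ell\ge2$, use Lemma~\ref{lem:broom} and $m\ge c_{110}$ to find a $110$-broom of $P$, with tip sets $X$ for $p$ and $Y$ for $q$. Let $U$ be the set of vertices not in its interior. If $\ell\le1$, let $U=V$ and let $X=Y$ be any set of $110$ vertices. In either case $|U|\le m+3$, and at least $m$ colours are unused. Reserve a set $\Gamma$ of $\lfloor m/10\rfloor$ of them, and let $T$ be a majority tournament of $\Gamma$ on $U$. In Steps 1 and 2, all arcs refer to $T$.

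\paragraph{Step 1: cut $U$ into small cells.}
We maintain an ordered partition
\[
S_0,\ w_1,\ S_1,\ \dots,\ w_r,\ S_r
\]
of $U$ into single vertices $w_i$, called \emph{pivots}, and possibly empty sets $S_i$, called \emph{cells}. We require that $w_1\to\dots\to w_r$, and that each $w_i$ is dominated by all of $S_{i-1}$ and dominates all of $S_i$. To \emph{split} a cell $S$ at a vertex $w\in S$ is to replace $S$ by
\[
S\cap N^-(w),\quad w,\quad S\cap N^+(w).
\]
This preserves the requirements. Cells other than the first and last are \emph{inner}. Start with the single cell $U$, split it anywhere, and continue as follows.

\begin{enumerate}
\item[(i)] Some cell contains $36$ vertices of $X$. By (F1), one of them has at least nine in-neighbours and nine out-neighbours among these $36$. Split there. At least one of the two new cells is inner; \emph{mark} nine vertices of $X$ in it. If $Y\ne X$, do the same for $Y$, which has at least $108$ vertices in the three current cells.
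\item[(ii)] While some cell has at least $220$ vertices, split it at an unmarked vertex with at least $50$ in-neighbours and $50$ out-neighbours in that cell. Such a vertex exists by (F1), as $99+99+18<220$. Each such split increases the number of cells of size at least $50$, so there are at most $|U|/50$ of them.
\item[(iii)] Split the first and last cells repeatedly until both are empty. This takes at most $438$ splits.
\end{enumerate}
Now $r\le m/50+442$, every cell has fewer than $220$ vertices, and all marked vertices still lie in inner cells. Note that deleting vertices from cells preserves the requirements on arcs.

\paragraph{Step 2: choose the ends of the block.}
If $\ell=0$, put $s=w_1$ and $t=w_r$.

Suppose $\ell\ge1$. Of the nine marked vertices of $X$, some three have the same direction to $w_1$ and the same direction to $w_r$. Order them as a directed path $x_1\to x_2\to x_3$. Choose $y_1\to y_2\to y_3$ in $Y$ in the same way, taking $y_i=x_i$ if $\ell=1$. Put $p=x_2$, $q=y_2$, and
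\[
s=\begin{cases}w_1&\text{if }w_1\to y_2,\\ y_1&\text{otherwise,}\end{cases}
\qquad\qquad
t=\begin{cases}w_r&\text{if }x_2\to w_r,\\ x_3&\text{otherwise.}\end{cases}
\]
Then $s\to q$ and $p\to t$. By the choice of the triples, $s=w_1$ or $s\to w_1$, and $t=w_r$ or $w_r\to t$. Delete $p,q,s,t$ from any cells containing them.

\paragraph{Step 3: traverse the cells.}
Treat the nonempty cells one at a time. For a cell of size $d$, use (F3) to find $d$ unused colours outside $\Gamma$ that induce the same tournament on it. Take the Hamilton path of this tournament given by Lemma~\ref{lem:switch}. Leave the middle arcs of its $\lfloor d/6\rfloor$ special subpaths uncoloured, and give its other arcs distinct colours from the $d$ chosen ones. The special subpaths are now switches.

This uses $d-1-\lfloor d/6\rfloor\le5d/6$ colours. Hence the number of unused colours outside $\Gamma$ never falls below
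\[
\frac{9m}{10}-\frac{5(m+3)}{6}=\frac m{15}-\frac52\ \ge\ 220\cdot2^{220^2},
\]
so (F3) always applies.

Join these paths through the pivots, and add $s$ and $t$ at the ends if they are not pivots. We obtain a directed path from $s$ to $t$ through all $m+1$ vertices not used for $P$. If $\ell\ge1$, add $P$ with its colours from the broom (if any), and the arcs $s\to q$ and $p\to t$. If $\ell=0$, add the arc of $T$ between $s$ and $t$. The arcs lying neither inside a cell nor on $P$ all belong to $T$, and their number is at most
\[
2r+2\le m/25+886\le|\Gamma|/2.
\]
Colour them from $\Gamma$ by (F4).

The result is a flexible copy of $C$, unless $\ell=0$ and the added arc is $t\to s$. In that event we have a flexible directed Hamilton cycle. It has a switch, since there are only $n-1$ colours. Reversing the uncoloured middle arc of this switch gives a flexible copy of $C$.

\subsection*{Case 2: every block of $C$ has fewer than $L$ arcs}

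Put $c=c_2=68$. Any $L$ consecutive vertices of $C$ include a turn, and any $2L$ include both a source and a sink. So $C$ has a subpath $Q$ whose second and penultimate vertices are turns, and which has $h+c+2$ vertices for some $h$ with $50cL\le h\le 50cL+L$. The other arcs of $C$ form a path $P$ on $n-h-c$ vertices, with the same ends as $Q$.

As $n$ is large, (F3) with $d=2^h$ and (F2) give a set $\Gamma$ of $h$ colours that induce the same transitive tournament on a set $S$ of $h$ vertices. By Lemma~\ref{lem:broom}, there is a $2$-broom of $P$ avoiding $S$ and $\Gamma$. Let $Z$ be the set of vertices lying neither in $S$ nor in the interior of this broom. Then $|Z|=c+2$, and $Z$ contains the tip sets $X,Y$. It suffices to find a flexible copy of $Q$ on $S\cup Z$, with colours from $\Gamma$ and with each end in its tip set.

Let $T$ be a majority tournament of $\Gamma$ on $S\cup Z$. Order $S$ so that all its arcs go forward. Let $M$ be $S$ without its first and last $\lfloor h/3\rfloor$ vertices. Call $z\in Z$ \emph{high} if it dominates at least half of $M$ in $T$, and \emph{low} otherwise.

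\paragraph{Step 1: use the vertices of $Z$.}
Write $Q=q_1q_2\dots$, starting from the end with tip set $X=\{x,x'\}$, where $x\to x'$ in $T$.
\begin{itemize}
\item If $q_2$ is a sink, put $q_1=x'$ when $x'$ is high, and $(q_1,q_2)=(x,x')$ when $x'$ is low.
\item If $q_2$ is a source, put $q_1=x$ when $x$ is low, and $(q_1,q_2)=(x',x)$ when $x$ is high.
\end{itemize}
Do the same at the other end with $Y$. Assign each remaining vertex of $Z$ to a source of $Q$ if it is high, and to a sink if it is low. Also \emph{select} $c+1$ arcs of $Q$, which will become the middle arcs of switches. These sources, sinks and arcs number at most $2c+1$. As $h\ge50cL$, we can choose them at distance at least $2L$ from each other and from the ends of $Q$.

\paragraph{Step 2: place their neighbours and the selected arcs.}
Let $F$ be the oriented forest obtained from $Q$ by deleting the vertices placed in $Z$. It has $h$ vertices. Let $A\subseteq V(F)$ consist of the neighbours of deleted vertices and the ends of the selected arcs. Then $|A|\le4c+6<|M|/2$.

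Place each selected arc, pointing forward, on two consecutive vertices of $M$, using disjoint pairs. Every other vertex of $A$ has exactly one deleted neighbour. By Step 1, this is either a high in-neighbour or a low out-neighbour. So at least half of the vertices of $M$ would make the arc between them an arc of $T$, and we can place these vertices greedily in $M$.

\paragraph{Step 3: fill in the rest of $S$.}
The selected arcs are the only directed paths in $F$ joining two vertices of $A$. Indeed, any other two vertices of $A$ are either separated by a deleted vertex or at distance at least $2L-3\ge L$ in $Q$.

Let $A^-$ be the set of vertices of $F-A$ that can reach $A$ by a directed path in $F$, and let $A^+$ be the set of those that can be reached from $A$. By the previous paragraph, these sets are disjoint. Each has size at most $2L|A|\le\lfloor h/3\rfloor$. In the acyclic digraph $F-A$, no arc enters $A^-$ and no arc leaves $A^+$. Hence $F-A$ has an ordering with all arcs forward that begins with $A^-$ and ends with $A^+$.

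Place $F-A$ in this order on the unused vertices of $S$. Then $A^-$ lies before $M$ and $A^+$ lies after $M$, so every arc of $F$ goes forward. We have found a copy of $Q$ in $T$ with the required ends.

\paragraph{Step 4: colour.}
Exactly $h$ arcs of $Q$ are not selected. At most $2c+4\le h/2$ of them meet $Z$; colour these from $\Gamma$ by (F4). The others lie inside $S$, so they are present in every colour of $\Gamma$ and can take its remaining colours. Each selected arc joins two consecutive vertices of $S$ whose other neighbours on $Q$ also lie in $S$. It is therefore the middle arc of a switch, and these switches are vertex-disjoint. Thus the copy of $Q$ is flexible, and together with the broom it gives a flexible copy of $C$.

\medskip
This completes the proof of Theorem~\ref{thm:flex}, and hence of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{9}

\bibitem{CKLS1}
D.~Chakraborti, J.~Kim, H.~Lee and J.~Seo,
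Hamilton transversals in tournaments,
\emph{Combinatorica} 44 (2024), 1381--1400.

\bibitem{CKLS2}
D.~Chakraborti, J.~Kim, H.~Lee and J.~Seo,
Transversal cycles and paths in tournaments,
arXiv:2407.14300 (2024).

\bibitem{DDF}
N.~Dragani\'c, F.~Dross, J.~Fox, A.~Gir\~ao, F.~Havet, D.~Kor\'andi, W.~Lochet, D.~Munh\'a Correia, A.~Scott and B.~Sudakov,
Powers of paths in tournaments,
arXiv:2010.05735 (2020).

\bibitem{EZ}
A.~El Zein,
Oriented Hamiltonian cycles in tournaments: a proof of Rosenfeld's conjecture,
arXiv:2204.11211 (2022).

\bibitem{Hav}
F.~Havet,
Oriented Hamiltonian cycles in tournaments,
\emph{J. Combin. Theory Ser. B} 80 (2000), 1--31.

\bibitem{HT1}
F.~Havet and S.~Thomass\'e,
Median orders of tournaments: a tool for the second neighborhood problem and Sumner's conjecture,
\emph{J. Graph Theory} 35 (2000), 244--256.

\bibitem{HT2}
F.~Havet and S.~Thomass\'e,
Oriented Hamiltonian paths in tournaments: a proof of Rosenfeld's conjecture,
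\emph{J. Combin. Theory Ser. B} 78 (2000), 243--273.

\bibitem{MMP}
R.~Montgomery, A.~M\"uyesser and Y.~Pehova,
Transversal factors and spanning trees,
\emph{Adv. Comb.} (2022), Paper No.~3.

\bibitem{Tho}
A.~Thomason,
Paths and cycles in tournaments,
\emph{Trans. Amer. Math. Soc.} 296 (1986), 167--180.

\end{thebibliography}

\end{document}
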